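\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp LDP for inviscid shell models]
{Large deviations for inviscid shell models: natural topology, infinite enstrophy and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the GOY and Sabra models with multiplicative noise when the viscosity and the noise intensity tend to $0$ at unrelated rates. If the nonlinearity conserves the enstrophy, we prove a large deviation principle (LDP) in $\CC([0,T],V)$ for the enstrophy norm of $V$, a case left open by Bessaih and Millet. We also prove a LDP for a class of initial conditions and noises of infinite enstrophy. For arbitrary interaction coefficients, the LDP holds once a single point is added to $\CC([0,T],V)$. The rate of this point is the least cost of a control that makes the inviscid equation blow up. This cost is infinite on a half-line of coefficients when the noise is additive or local in the shell index. Whenever the enstrophy is not conserved, it is finite for some Lipschitz noise. Hence enstrophy conservation is necessary and sufficient for the LDP in $\CC([0,T],V)$ to hold for all Lipschitz noises.
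\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A shell model represents all the Fourier modes of a fluid with wave number of order $k_n=k_0\mu^n$ by one complex amplitude $u_n$, and couples each amplitude to a few neighbors. The GOY and Sabra models are the standard examples; see L.~Biferale \cite{Bi} for their role in turbulence. Their nonlinearity depends on three real coefficients with $a+b+c=0$. It formally conserves the energy $|u|^2=\sum|u_n|^2$, and it conserves the enstrophy $\|u\|^2=\sum k_n^2|u_n|^2$ exactly when $a=c\mu^2$. The corresponding Hilbert spaces are denoted by $H$ and $V$.

The deterministic theory is due to P.~Constantin, B.~Levant and E.~S.~Titi \cite{CLT06,CLT07}. They showed that the inviscid equation is locally well posed in $V$. If $a/c\geq\mu^2$, they obtained global solutions for data with $\sum (a/c)^n|u_n|^2<\infty$. T.~Kim \cite{Kim} has recently given a computer-assisted proof of blow-up for $\mu=2$ and $(a,b)=(1,-\frac12)$. D.~Barbato, M.~Barsanti, H.~Bessaih and F.~Flandoli \cite{BBBF} studied the viscous model with additive noise, and H.~Bessaih and B.~Ferrario \cite{BF} constructed stationary inviscid solutions with Gaussian Gibbs marginals.

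We consider the equation
\[
du(t)+[\nu Au(t)+B(u(t))]\,dt=\sqrt\e\,\s_\nu(t,u(t))\,dW(t),\qquad u(0)=\xi .
\]
For fixed $\nu>0$, the Large Deviation Principle (LDP) as $\e\to0$ was proved by U.~Manna, S.~Sritharan and P.~Sundar \cite{MSS} and by I.~Chueshov and A.~Millet \cite{CM}. More general frameworks, still with fixed dissipation, are those of E.~Theewis and M.~Veraar \cite{TV} and of A.~Ganguly and P.~Sundar \cite{GS}.

The work closest to ours is that of H.~Bessaih and A.~Millet \cite{BM}, where $\nu=\e\to0$. Their Theorem~4.2 assumes that $a=c\mu^2$, that $\xi$ and the noise have finite enstrophy, and that the diffusion coefficient is H\"older continuous in time. It gives a LDP in $\CC([0,T],V)$ for the weaker norms $\sup_t|A^\alpha u(t)|$, $\alpha\leq\frac14$. The natural value $\alpha=\frac12$ is described there as out of reach. Inviscid LDPs were later proved for the 2D Navier--Stokes equations by the same authors \cite{BM2} and, in the energy norm, by F.~Butori and E.~Luongo \cite{BL}. For shell models we know of no improvement of \cite{BM}.

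The purpose of this paper is to improve that theorem in four ways. In all of them $\nu$ tends to $0$ with $\e$ at an arbitrary rate, and the diffusion coefficient is only measurable in time. The precise statements are Theorem~\ref{main} and Corollary~\ref{iff}.
\begin{enumerate}
\item \emph{Topology.} Under the assumptions of \cite{BM}, the LDP holds for $\alpha=\frac12$.
\item \emph{Data.} If $a=c\mu^2$, neither $\xi$ nor the noise needs to have finite enstrophy. The LDP holds for the norm of $\CC([0,T],Y)$, where $\|u\|_Y^2=\sum n^{-2}k_n^2|u_n|^2$. This covers bounded vorticities $(k_n\xi_n)$, almost every sample of the enstrophy Gibbs measure, and noise which is white in the vorticity variables.
\item \emph{Coefficients.} For all $a,b,\mu$, a LDP holds in $\CC([0,T],V)\cup\{\infty\}$. It holds in $\CC([0,T],V)$ if and only if no control makes the inviscid equation blow up. We prove that there is no such control when $a/c>\mu^2$, $\xi\in V$, and the noise is additive or local in the shell index.
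\item \emph{Sharpness.} Whenever $a\neq c\mu^2$, there is a noise satisfying all the hypotheses of \cite{BM} for which no LDP with a good rate function holds in $\CC([0,T],V)$, even for the weak norms used there.
\end{enumerate}
Items (2)--(4) rest on three results about the inviscid equation, Theorems \ref{globalV}--\ref{blowup}, which to our knowledge are new apart from the case $a=c\mu^2$ of the first one.

As in \cite{BM}, we use the weak convergence method of A.~Budhiraja and P.~Dupuis \cite{BD}. For item (1) we use that $B$ is locally Lipschitz on $V$, and we compare the viscous solution with a smoothed inviscid one, as is usual for inviscid limits (see e.g.\ \cite{Mas}). The global bounds come from families of norms which are almost conserved and in which any given datum is eventually small. This idea is borrowed from the $I$-method \cite{CKSTT} and from local energy estimates for lattice systems \cite{DSS}. Stability in $Y$ adapts the argument of V.~Yudovich \cite{Yu}. Admitting explosive paths in a LDP goes back to R.~Azencott \cite{Az}. The counterexample starts from the constant-vorticity solutions of the model on $\mathbb Z$, which are mentioned in \cite{Kim}. We localize them on long blocks of shells by a propagation estimate of the type used in \cite{LLL}, and let each block drive the next one through the noise coefficient.

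Section~\ref{s2} presents the model, the almost conserved norms and the viscous equation. Section~\ref{s3} treats global existence, uniqueness and blow-up for the controlled inviscid equation. The large deviation results are stated and proved in Section~\ref{s4}.

Constants $C$ may depend on $a,b,\mu,k_0,T$ and on the constant $L$ below. Further dependence is indicated, as in $C(M)$.

\section{Description of the model}\label{s2}

\subsection{The shell models and their weighted energies}
Fix $T>0$, $k_0>0$ and $\mu>1$, and set $k_n=k_0\mu^n$. Let $H$ be the real Hilbert space of square summable complex sequences $(u_n)_{n\geq1}$, with scalar product $(u,v)=\mathrm{Re}\sum u_nv_n^*$ and norm $|\cdot|$. Put $(Au)_n=k_n^2u_n$ and
\[
\|u\|_\alpha=|A^\alpha u|,\qquad \|u\|=\|u\|_{\frac12},\qquad
\|u\|_Y^2=\sum_{n\geq1}\frac{k_n^2|u_n|^2}{n^2}.
\]
The spaces $V$ and $Y$ consist of the sequences for which $\|u\|$, respectively $\|u\|_Y$, is finite. Thus $V\subset Y\subset Dom(A^\alpha)$ for every $\alpha<\frac12$. We denote by $P_N$ the projection on the first $N$ coordinates, and set $P_N^\perp=Id-P_N$.

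Let $a,b\in\RR$, $c=-a-b$ and $u_0=u_{-1}=0$. The GOY and Sabra nonlinearities are respectively
\begin{align*}
B(u)_n&=-i\big(ak_{n+1}u_{n+1}^*u_{n+2}^*+bk_nu_{n-1}^*u_{n+1}^*+ck_{n-1}u_{n-2}^*u_{n-1}^*\big),\\
B(u)_n&=-i\big(ak_{n+1}u_{n+1}^*u_{n+2}+bk_nu_{n-1}^*u_{n+1}-ck_{n-1}u_{n-2}u_{n-1}\big).
\end{align*}
Everything below applies to both. With $[u]_n=\max_{|m-n|\leq2}|u_m|$ we have
\begin{equation}\label{Bpoint}
|B(u)_n-B(v)_n|\leq Ck_n([u]_n+[v]_n)\,[u-v]_n .
\end{equation}
Hence, for $X\in\{H,V,Y\}$,
\begin{align}
\|B(u)-B(v)\|&\leq C(\|u\|+\|v\|)\,\|u-v\|,\label{BV}\\
\|A^{-\frac12}(B(u)-B(v))\|_X&\leq C(|u|+|v|)\,\|u-v\|_X.\label{BX}
\end{align}

Set $\Theta_n=k_{n+1}\mathrm{Im}(u_n^*u_{n+1}^*u_{n+2}^*)$ in the GOY model and $\Theta_n=k_{n+1}\mathrm{Im}(u_n^*u_{n+1}^*u_{n+2})$ in the Sabra model. In both cases $\mathrm{Re}(B(u)_nu_n^*)=a\Theta_n+b\Theta_{n-1}+c\Theta_{n-2}$. Therefore
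\begin{equation}\label{triad}
\sum_{n\geq1}w_n\,\mathrm{Re}(B(u)_nu_n^*)=\sum_{n\geq1}(aw_n+bw_{n+1}+cw_{n+2})\,\Theta_n .
\end{equation}
All the series converge absolutely if $u\in V$ and $0\leq w_n\leq k_n^2$, or if $u\in Y$ and $w_n=1$. Since $a+bq+cq^2=(1-q)(a-cq)$, we get $(B(u),u)=0$ on $Y$. We also get $(B(u),u)_V=0$ on $V$ if
\begin{equation}\label{E}
a=c\mu^2,\qquad\text{that is,}\qquad a(1+\mu^2)+b\mu^2=0 .
\end{equation}
This is the assumption of \cite{BM}. We will also consider the regime
\begin{equation}\label{Eplus}
c\neq0\quad\text{and}\quad a/c=\mu^{4\gamma}\ \text{ for some }\gamma>\tfrac12 .
\end{equation}

For an integer $R\geq1$ we define two Hilbert norms, the second one under \eqref{Eplus}:
\[
\|u\|_{Y,R}^2=\sum_{n\geq1}\frac{k_n^2|u_n|^2}{(n+R)^2},\qquad
\|u\|_{V,R}^2=k_R^{2-4\gamma}\|P_Ru\|_\gamma^2+\|P_R^\perp u\|^2 .
\]
For $X\in\{V,Y\}$, the norm $\|\cdot\|_{X,R}$ is equivalent to $\|\cdot\|_X$ and bounded by it. By dominated convergence it decreases to $0$ pointwise on $X$ as $R\to\infty$, hence uniformly on compact sets. Note also that
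\begin{equation}\label{tail}
\|P_R^\perp u\|_Y\leq2\|u\|_{Y,R}.
\end{equation}
The point of the next lemma is that its constant does not depend on $R$.

\begin{lemma}\label{cubic}
Suppose that $X=Y$ and \eqref{E} holds, or that $X=V$ and \eqref{Eplus} holds. Then for all $u\in V$ and $R\geq1$,
\[
|(B(u),u)_{X,R}|\leq C\|u\|_{X,R}^3 .
\]
\end{lemma}

\begin{proof}
We use \eqref{triad} and $|\Theta_n|\leq k_{n+1}|u_nu_{n+1}u_{n+2}|$. In the first case $w_n=k_n^2(n+R)^{-2}$. Since $a+b\mu^2+c\mu^4=0$, we have
\[
|aw_n+bw_{n+1}+cw_{n+2}|\leq Ck_n^2(n+R)^{-3}.
\]
With $y_n=k_n|u_n|/(n+R)$, the sum is thus at most $C\sum y_ny_{n+1}y_{n+2}\leq C(\sum y_n^2)^{3/2}$.

In the second case $w_n=k_R^2(a/c)^{n-R}$ for $n\leq R$, so the terms with $n\leq R-2$ vanish. For $n\geq R-1$ we have $\mu^{2-4\gamma}k_n^2\leq w_n\leq k_n^2$. The remaining terms are therefore bounded by $C(\sum_{n\geq R-1}k_n^2|u_n|^2)^{3/2}\leq C\|u\|_{V,R}^3$.
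\end{proof}

\subsection{The random force}
Let $W$ be an $H$-valued Wiener process with trace class covariance $Q\neq0$, on a filtered probability space satisfying the usual conditions. Let $H_0=Q^{\frac12}H$, with scalar product $(\cdot,\cdot)_0$ and norm $|\cdot|_0$, and let $L_Q$ be the space of Hilbert--Schmidt operators from $H_0$ to $H$. When one of the above norms on sequences is applied to $S\in L_Q$, it denotes the corresponding Hilbert--Schmidt norm, which may be infinite.

For $\nu\in(0,1]$ the diffusion coefficient has the same form as in \cite{BM}, namely $\s_\nu=\s+\sqrt\nu\,\bar\s_\nu$. Let $X$ be $V$ or $Y$.

\smallskip\noindent
\textbf{Condition (C1):} {\it The maps $\s:[0,T]\times H\to L_Q$ and $\bar\s_\nu:[0,T]\times V\to L_Q$ are Borel. For $\alpha\in\{0,\frac12\}$ and all $t,\nu,u,v$,
\[
\|\s(t,u)-\s(t,v)\|_\alpha\leq L\|u-v\|_\alpha,\qquad
\|\bar\s_\nu(t,u)-\bar\s_\nu(t,v)\|_\alpha\leq L\|A^{\frac12}(u-v)\|_\alpha,
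\]
whenever the right-hand side is finite.}

\smallskip\noindent
\textbf{Condition (C2)$_X$:} {\it $\xi\in X$, and $\|\s(t,0)\|_X+\|\bar\s_\nu(t,0)\|_X\leq L$ for all $t,\nu$.}

\smallskip\noindent
\textbf{Condition (C3):} {\it \eqref{Eplus} holds, and the inequality for $\s$ in {\rm(C1)} also holds for $\alpha=\gamma$.}

\begin{remark}\label{examples}
The hypotheses of \cite[Theorem 4.2]{BM} imply (C1) and (C2)$_V$. Indeed, the coefficients there are defined on $V$ and $Dom(A)$ and satisfy these bounds. They extend by continuity to $H$ and $V$, and the bounds persist by Fatou's lemma applied along $P_Nu$, $P_Nv$.

The Lipschitz bounds on $\s$ hold for every $\alpha$ if the noise is additive. They also hold if it is local, that is, $(\s(t,u)\phi)_n=f_n(t,u_{n-l},\dots,u_{n+l})\,(\phi,\psi_n)_0$ with $l$ fixed, $|\psi_n|_0\leq1$ and $f_n$ uniformly Lipschitz. Condition (C3) does not require $\xi$ or the range of $\s$ to lie in $Dom(A^\gamma)$. Finally, $Q=A^{-1}$ and $\s=Id$ drive the vorticities $k_nu_n$ by independent, identically distributed Brownian motions. This noise is allowed by (C2)$_Y$ but not by (C2)$_V$.
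\end{remark}

The following is an instance of nonlinear interpolation in the sense of L.~Tartar \cite{Ta}.

\begin{lemma}\label{interp}
Under {\rm(C1)} we have, uniformly in $t,\nu,R$,
\begin{align*}
\|\s(t,u)-\s(t,v)\|_{Y,R}&\leq C\|u-v\|_{Y,R},\\
\|\bar\s_\nu(t,u)-\bar\s_\nu(t,v)\|_{Y,R}&\leq C\|A^{\frac12}(u-v)\|_{Y,R},
\end{align*}
and the same bounds for $\|\cdot\|_Y$. If {\rm(C3)} holds too, the first bound also holds for $\|\cdot\|_{V,R}$.
\end{lemma}

\begin{proof}
Let $|z|_{(N)}^2=\sum_n(k_n\wedge k_N)^2|z_n|^2$, so that $|z|_{(N)}\leq\|z\|\wedge(k_N|z|)$. With $U=u-v$ and $w=v+P_NU$,
\begin{align*}
|\s(t,u)-\s(t,v)|_{(N)}&\leq\|\s(t,w)-\s(t,v)\|+k_N|\s(t,u)-\s(t,w)|\\
&\leq L\big(\|P_NU\|+k_N|P_N^\perp U|\big)\leq\sqrt2L\,|U|_{(N)} .
\end{align*}
The same holds for $\bar\s_\nu$, with $A^{\frac12}U$ on the right. For $R\geq0$ we have
\begin{gather*}
\frac1{2(n+R)^2}\leq\sum_{N\geq n}\frac1{(N+R)^3}\leq\frac3{2(n+R)^2},\\
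\sum_{1\leq N<n}\frac{\mu^{-2(n-N)}}{(N+R)^3}\leq\frac1{(n+R)^3}\sum_{j\geq1}(1+j)^3\mu^{-2j}.
\end{gather*}
So $\sum_{N\geq1}(N+R)^{-3}|z|_{(N)}^2$ is comparable to $\|z\|_{Y,R}^2$ uniformly in $R\geq0$, the case $R=0$ being $\|z\|_Y^2$. Summing over $N$ gives the first claims. For the last one, take $N=R$ in the definition of $w$ and use $\|z\|_{V,R}\leq(k_R^{1-2\gamma}\|z\|_\gamma)\wedge\|z\|$.
\end{proof}

All our probabilistic estimates use an elementary form of the stochastic Gronwall lemma (compare \cite{Sch}). Throughout, $\MM$ denotes a continuous local martingale starting from $0$.

\begin{lemma}\label{gronwall}
Let $\tau\leq T$ be a stopping time and let $\eta,\Phi$ be constants. Let $Z\geq0$ be continuous and adapted, and let $\varphi\geq0$ be progressively measurable with $\int_0^T\varphi\,ds\leq\Phi$. If $Z(t)\leq\eta+\int_0^t\varphi Z\,ds+\MM(t)$ for $t\leq\tau$, then
\[
\PP\Big(\sup_{t\leq\tau}Z(t)\geq\lambda\Big)\leq e^\Phi\eta/\lambda,\qquad\lambda>0 .
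\]
\end{lemma}

\begin{proof}
Let $\bar Z$ be the right-hand side of the assumed inequality. The process $\bar Z(t)\exp(-\int_0^t\varphi\,ds)$, stopped at $\tau$, is a non-negative local supermartingale starting from $\eta$. The maximal inequality gives the result.
\end{proof}

Let $S_M=\{h\in L^2(0,T;H_0):\int_0^T|h|_0^2\,ds\leq M\}$, which is a compact metric space for the weak topology. Let $\mathcal A_M$ be the set of predictable processes with paths in $S_M$. For $h\in\mathcal A_M$ consider
\begin{equation}\label{visc}
du+[\nu Au+B(u)]\,dt=\sqrt\e\,\s_\nu(t,u)\,dW+\s_\nu(t,u)h\,dt,\qquad u(0)=\xi .
\end{equation}
A solution in $X$ is an adapted process with $u\in\CC([0,T],X)$ and $A^{\frac12}u\in L^2(0,T;X)$ a.s., which satisfies \eqref{visc} coordinatewise. For $K>\|\xi\|_X$, the \emph{truncated} equation is obtained by replacing $B$ with $B_K=B\circ\pi_K$, where $\pi_K$ is the radial retraction of $X$ onto its ball of radius $K$.

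\begin{prop}\label{wp}
Assume {\rm(C1)} and {\rm(C2)$_X$}. There is $\e_0\in(0,1]$ such that the following holds for $0<\e\leq\e_0$ and $0<\nu\leq1$. For $h=0$, equation \eqref{visc} has a unique solution in $X$, of the form $\mathcal G^{\e,\nu}(W)$ with $\mathcal G^{\e,\nu}$ measurable. For $h\in\mathcal A_M$, its unique solution is $\mathcal G^{\e,\nu}(W+\e^{-\frac12}\int_0^\cdot h\,ds)$. The same is true of the truncated equation, and the two solutions agree until their $X$ norm reaches $K$.
\end{prop}

\begin{proof}
Let $h=0$, and work in the Gelfand triple $A^{-\frac12}X\subset X\subset A^{\frac12}X$. By \eqref{BX}, $B_K$ is Lipschitz from $X$ to $A^{\frac12}X$. By (C1) and Lemma~\ref{interp}, there is $\e_0$ independent of $\nu$ and $K$ such that, for $\e\leq\e_0$ and $U=u-v$,
\begin{multline*}
-2\langle\nu AU+B_K(u)-B_K(v),U\rangle_X+2\e\|\s_\nu(t,u)-\s_\nu(t,v)\|_X^2\\
\leq-\nu\|A^{\frac12}U\|_X^2+C(K,\nu)\|U\|_X^2 .
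\end{multline*}
This gives weak monotonicity and, for $v=0$, coercivity. The drift is continuous and has linear growth. Hence \cite[Theorem 4.2.4]{PR} provides a unique solution of the truncated equation. These solutions are consistent up to the times $\tau_K=\inf\{t:\|u(t)\|_X\geq K\}\wedge T$.

Since $(B(u),u)=0$, It\^o's formula for $|u|^2$ and Lemma~\ref{gronwall} give $\PP(\sup_{t\leq\tau_K}|u|\geq N)\leq C(\xi)N^{-2}$. While $|u|\leq N$, \eqref{BX} gives
\[
2|\langle B(u),u\rangle_X|\leq\nu\|A^{\frac12}u\|_X^2+CN^2\nu^{-1}\|u\|_X^2 .
\]
It\^o's formula for $\|u\|_X^2$ and Lemma~\ref{gronwall} then yield
\[
\PP\big(\|u(\tau_K)\|_X\geq K\big)\leq C(\xi)N^{-2}+C(\xi,N,\nu)K^{-2}.
\]
Letting $K\to\infty$ and then $N\to\infty$ shows that the solution is global. The remaining statements follow from pathwise uniqueness, the Yamada--Watanabe theorem \cite{RSZ} and Girsanov's theorem.
\end{proof}

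\section{Well posedness and blow-up for the inviscid equation}\label{s3}

In this section $h\in L^2(0,T;H_0)$ is deterministic. We study the following equation, understood coordinatewise:
\begin{equation}\label{inv}
u(t)=\xi-\int_0^tB(u(s))\,ds+\int_0^t\s(s,u(s))h(s)\,ds .
\end{equation}
Under (C1) and (C2)$_V$, it is by \eqref{BV} a differential equation in $V$ with a locally Lipschitz vector field, so it has a unique maximal solution $u_h^0$. We call $h$ \emph{explosive} if $u_h^0$ is not defined on all of $[0,T]$. In that case it is defined and unbounded in $V$ on some interval $[0,\tau_h)$ with $\tau_h\leq T$. The \emph{cost of blow-up} is
\begin{equation}\label{kappa}
\kappa=\inf\Big\{\frac12\int_0^T|h|_0^2\,ds:\ h\text{ is explosive}\Big\},\qquad\inf\emptyset=+\infty .
\end{equation}
We will use the quantity
\[
\eta_R^X=\|\xi\|_{X,R}^2+\int_0^T\|\s(t,0)\|_{X,R}^2\,dt .
\]
Under (C2)$_X$ it tends to $0$ as $R\to\infty$, by dominated convergence.

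\begin{theorem}\label{globalV}
Assume {\rm(C1)} and {\rm(C2)$_V$}. If \eqref{E} or {\rm(C3)} holds, then $\kappa=+\infty$.
\end{theorem}

\begin{theorem}\label{globalY}
Assume {\rm(C1)} and {\rm(C2)$_Y$}. For all $a,b$, equation \eqref{inv} has at most one solution $u_h^0$ in $\CC([0,T],Y)$. If \eqref{E} holds, this solution exists, the map $h\mapsto u_h^0$ is continuous from $S_M$ to $\CC([0,T],Y)$, and there is $R_0$ such that
\begin{equation}\label{boundY}
\sup_{h\in S_M}\sup_{t\leq T}\|u_h^0(t)\|_{Y,R}^2\leq C(M)\,\eta_R^Y\qquad\text{for all }R\geq R_0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{blowup}
Suppose that \eqref{E} fails.
\begin{itemize}
\item[(i)] There is a time-independent coefficient $\s$ of rank one, with $\|\s(0)\|<\infty$ and $\|\s(u)-\s(v)\|_\alpha\leq\|u-v\|_\alpha$ for all $\alpha\in[0,\frac12]$, such that $\kappa\leq T/2$ for $\xi=0$.
\item[(ii)] There is $\xi\in Y$, with $k_n\xi_n$ independent of $n$, such that \eqref{inv} with $h=0$ has no solution in $\CC([0,T],Y)$.
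\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{globalV}]
Let $h\in S_M$ and $u=u_h^0$. Under \eqref{E} we have $\frac d{dt}\|u\|^2\leq C|h|_0(1+\|u\|^2)$, so $\|u\|$ is bounded.

Under (C3), take $X=V$ and $Z=\|u\|_{X,R}^2$. By Lemmas \ref{cubic} and \ref{interp}, as long as $Z\leq1$,
\begin{equation}\label{boot}
\begin{split}
Z'&\leq CZ^{\frac32}+2\big(\|\s(t,0)\|_{X,R}+CZ^{\frac12}\big)|h|_0Z^{\frac12}\\
&\leq\|\s(t,0)\|_{X,R}^2+C(1+|h|_0^2)Z .
\end{split}
\end{equation}
During that time Gronwall's lemma gives $Z\leq C(M)\eta_R^X$, with $C(M)\geq1$ independent of $R$. Choose $R$ such that $C(M)\eta_R^X<1$. Then $Z$ never reaches $1$. Since $\|\cdot\|_{V,R}$ is equivalent to $\|\cdot\|$, the control $h$ is not explosive.
\end{proof}

The estimate \eqref{BV} has no analogue in $Y$. It is replaced by the following log-Lipschitz bound.

\begin{lemma}\label{loglip}
Assume {\rm(C1)}. There is $\delta_0\in(0,1]$ with the following property. Let $N\geq R\geq1$, $\|u\|_{Y,R}\vee\|v\|_{Y,R}\leq\delta_0$, $z=P_N(u-v)$ and $\phi\in H_0$. Then
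\begin{multline*}
2|(B(u)-B(v),z)|+2\big|\big([\s(t,u)-\s(t,v)]\phi,z\big)\big|\\
\leq\Big(\frac{N\log\mu}T+C(1+|\phi|_0^2)\Big)|z|^2+CN^4\mu^{-2N}.
\end{multline*}
\end{lemma}

\begin{proof}
We have $k_n(|u_n|+|v_n|)\leq2\delta_0(n+R)$. By \eqref{Bpoint}, $|P_N(B(u)-B(v))|\leq C_1\delta_0N|u-v|$, where $C_1>0$ depends only on $a,b,\mu$. Moreover,
\[
|u-v|\leq|z|+2\sup_{n>N}\frac{n+R}{k_n}\leq|z|+CN\mu^{-N}.
\]
The left-hand side is thus at most $2(C_1\delta_0N+L|\phi|_0)(|z|+CN\mu^{-N})|z|$. Choose $\delta_0$ with $2C_1\delta_0T\leq\log\mu$ and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{globalY}]
\textbf{Step 1: Uniqueness.} Two solutions $u,v\in\CC([0,T],Y)$ have compact ranges. So for some $R$, both stay in the ball of radius $\delta_0$ for $\|\cdot\|_{Y,R}$. If $h\in S_M$, Lemma~\ref{loglip} and Gronwall's lemma give
\[
\sup_{t\leq T}|P_N(u(t)-v(t))|^2\leq C(M)N^4\mu^{-N},\qquad N\geq R .
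\]
Letting $N\to\infty$ gives $u=v$. The same argument applies on any subinterval $[0,t]$.

\textbf{Step 2: Existence.} Assume \eqref{E} and let $h\in S_M$. Let $u^m$ solve the Galerkin system
\[
(u^m)'=-P_mB(u^m)+P_m\s(t,u^m)h,\qquad u^m(0)=P_m\xi .
\]
The projection $P_m$ is orthogonal for $\|\cdot\|_{Y,R}$, so \eqref{boot} holds for $X=Y$ and $Z=\|u^m\|_{Y,R}^2$. Choose $R_0$ with $C(M)\eta_{R_0}^Y<1$. Then $u^m$ is global and takes its values in
\[
\{v\in Y:\ \|v\|_{Y,R}^2\leq C(M)\eta_R^Y\text{ for all }R\geq R_0\}.
\]
By \eqref{tail}, this set is bounded in $Y$ and has uniformly small tails. By the equation, each coordinate of $u^m$ is $\frac12$-H\"older in time, uniformly in $m$ and $h\in S_M$. The Ascoli--Arzel\`a theorem shows that all these functions lie in one compact subset of $\CC([0,T],Y)$. Any limit point as $m\to\infty$ solves \eqref{inv} and satisfies \eqref{boundY}.

\textbf{Step 3: Continuity.} Let $h_j\to h$ weakly in $S_M$. The functions $u_{h_j}^0$ lie in the compact set just found. Let $u$ be the limit of a subsequence. Along it, $[\s(\cdot,u^0_{h_j})-\s(\cdot,u)]h_j\to0$ in $L^1(0,T;H)$, and $\int_0^t\s(s,u)(h_j-h)\,ds\to0$ weakly in $H$. Hence $u$ solves \eqref{inv}, and $u=u_h^0$ by Step~1.
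\end{proof}

We turn to blow-up, and suppose that \eqref{E} fails. In both models $B$ preserves purely imaginary sequences. Write $u_n=\zeta x_n/k_n$, with $x_n\in\RR$ and $\zeta\in\{i,-i\}$. Then $-B(u)_n=\zeta q_n(x)/k_n$, where
\[
q_n(x)=\pm\big(a\mu^{-2}x_{n+1}x_{n+2}+bx_{n-1}x_{n+1}+c\mu^2x_{n-2}x_{n-1}\big)
\]
and the sign changes with $\zeta$. We have
\[
a\mu^{-2}+b+c\mu^2=(\mu^{-2}-1)(a-c\mu^2)\neq0 .
\]
So we can fix $\zeta$ such that the sum $D$ of the three coefficients of $q_n$ is positive. Let $\bar D$ be the sum of their absolute values, and let $\Lambda_j=\{2^j,\dots,2^{j+1}-1\}$.

A sequence which is constant in $n$ follows the Riccati equation $y'=Dy^2$. The next lemma says that, on a long block, the boundary can prevent this blow-up only if the solution is very large somewhere in the block.

\begin{lemma}\label{block}
Let $\theta=\mu^{-33}/(16e\bar D)$. For every $E>0$ there is $j_0(E)$ with the following property. Let $j\geq j_0(E)$, $p\geq1$, $s\geq0$ and $t=s+4/(Dp)\leq T$. Let $F$ be absolutely continuous and non-decreasing, with $F(s)\geq p$. Let $x_n$, $n\in\Lambda_j$, be continuous real functions on $[0,t]$ such that $|x_n|\leq Ek_n$ and
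\[
x_n(r)=F(r)+\int_0^rq_n(x(r'))\,dr'\qquad\text{whenever }n-2,\ n+2\in\Lambda_j .
\]
Then $m=\max_{n\in\Lambda_j}|x_n|$ satisfies $\int_0^tm(r)\,dr\geq\theta2^j$.
\end{lemma}

\begin{proof}
Let $j\geq4$ and $\ell=2^{j-3}$, so that $\Lambda_j=\{8\ell,\dots,16\ell-1\}$ and $m\leq Ek_0\mu^{16\ell}$. Suppose that $\int_0^tm\,dr<8\theta\ell$. For $0\leq l\leq\ell$ set
\[
\Delta_l=\max\{|x_{n+1}-x_n|:\ |n-12\ell|\leq2l+2\}.
\]
All the indices involved belong to $\Lambda_j$. The function $F$ cancels in the differences, so
\[
\Delta_l(r)\leq2\bar D\int_0^rm\,\Delta_{l+1}\,dr'\quad(l<\ell),\qquad\Delta_\ell\leq2Ek_0\mu^{16\ell}.
\]
Iterating and using $\ell!\geq(\ell/e)^\ell$, we obtain on $[0,t]$
\[
\Delta_0\leq2Ek_0\mu^{16\ell}\,\frac{(16\bar D\theta\ell)^\ell}{\ell!}\leq2Ek_0\mu^{-17\ell}.
\]
Let $y=x_{12\ell}$. Every coordinate appearing in $q_{12\ell}(x)$ is within $2\Delta_0$ of $y$. Hence
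\[
|q_{12\ell}(x)-Dy^2|\leq4\bar Dm\Delta_0\leq8\bar DE^2k_0^2\mu^{-\ell}=:\rho .
\]
Choose $j_0(E)\geq4$ such that $\rho<\frac1{2T}\wedge\frac D8$ for $j\geq j_0(E)$. Then $y(s)\geq p-T\rho\geq p/2$. Moreover $y'\geq Dy^2-\rho$ a.e., and $Dy^2-\rho>Dy^2/2$ when $y\geq\frac12$. So $y\geq p/2$ and $y'\geq Dy^2/2$ a.e.\ on $[s,t]$. This gives
\[
0<\frac1{y(t)}\leq\frac2p-\frac D2(t-s)=0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Set $m_j(u)=\max_{n\in\Lambda_j}k_n|u_n|$ and $p_*=1\vee\frac{16}{DT}$.

(i) \textbf{Step 1: The coefficient.} Let $g_j$ have coordinates $\zeta/k_n$ for $n\in\Lambda_j$, and $0$ elsewhere. Put $\beta=4p_*/T$ and $p_j=\theta2^{(j-1)/2}$. Choose $J\geq j_0(e^T)$ so large that
\[
\beta|g_J|\leq1,\qquad p_J\geq1,\qquad\sum_{j\geq J}\frac4{Dp_j}\leq\frac T2 .
\]
Fix a unit vector $\psi\in H_0$ and define
\[
\s(u)\phi=(\phi,\psi)_0\,f(u),\qquad f(u)=\beta g_J+\sum_{j\geq J}2^{-\frac{j+1}2}m_j(u)\,g_{j+1}.
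\]
For $0\leq\alpha\leq\frac12$ the sequence $k_n^{4\alpha-2}$ is non-increasing. Since $\Lambda_{j+1}$ has $2^{j+1}$ elements,
\[
\|f(u)-f(v)\|_\alpha^2\leq\sum_{j\geq J}m_j(u-v)^2\,k_{2^{j+1}}^{4\alpha-2}
\leq\sum_{j\geq J}\max_{n\in\Lambda_j}k_n^{4\alpha}|u_n-v_n|^2\leq\|u-v\|_\alpha^2 .
\]

\textbf{Step 2: The control $h\equiv\psi$ is explosive.} Suppose not. Then $u=u_h^0\in\CC([0,T],V)$ solves $u'=-B(u)+f(u)$ with $u(0)=0$. This vector field preserves the closed subspace of purely imaginary sequences, so $u_n=\zeta x_n/k_n$ with $x_n$ real. From $(B(u),u)=0$ and $|f(u)|\leq1+|u|$ we get $|u|\leq e^T$, hence $|x_n|\leq e^Tk_n$. On each block $\Lambda_j$ with $j\geq J$, the $x_n$ satisfy the equation of Lemma~\ref{block} with $F=F_j$, where
\[
F_J(r)=\beta r,\qquad F_{j+1}(r)=2^{-\frac{j+1}2}\int_0^rm_j(u)\,dr' .
\]
Let $t_J=T/2$ and $t_{j+1}=t_j+4/(Dp_j)$, so that $t_j\leq T$ for all $j$. We claim that
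\begin{equation}\label{cascade}
\int_0^{t_j}m_j(u)\,dr\geq\theta2^j,\qquad j\geq J .
\end{equation}
For $j=J$, apply Lemma~\ref{block} with $s=T/4$ and $p=p_*$. If \eqref{cascade} holds for $j$, then $F_{j+1}(t_j)\geq p_j$, and the lemma with $s=t_j$ and $p=p_j$ gives it for $j+1$. But the left-hand side of \eqref{cascade} is at most $T\sup_t\|u(t)\|$ for every $j$, a contradiction. So $h$ is explosive, and its cost is $T/2$.

(ii) Let $\xi_n=\zeta p_*/k_n$, and suppose that $u\in\CC([0,T],Y)$ solves \eqref{inv} with $h=0$. Then $-u^*$ is a solution too, so $u$ is purely imaginary by the uniqueness in Theorem~\ref{globalY}. By \eqref{Bpoint}, $B$ is continuous from $Y$ to $H$, and therefore $|u(t)|=|\xi|$. Lemma~\ref{block} with $E=|\xi|$, $s=0$ and $F\equiv p=p_*$ gives $\int_0^Tm_j(u)\,dr\geq\theta2^j$ for large $j$. However,
\[
2^{-j}m_j(u(t))\leq2\|P_{2^j-1}^\perp u(t)\|_Y\longrightarrow0
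\]
uniformly in $t$, because $u$ has compact range in $Y$. This is a contradiction.
\end{proof}

\section{Large deviations}\label{s4}

From now on $\nu=\nu_\e\in(0,1]$ is any function of $\e$ such that $\nu_\e\to0$ as $\e\to0$. We write $u_h^\e$ for the solution of \eqref{visc}, and $u^\e$ when $h=0$. For $X\in\{V,Y\}$, let $\XX_X=\CC([0,T],X)$ with the norm $\sup_t\|u(t)\|_X$. On this space define
\begin{equation}\label{rate}
I(u)=\inf\Big\{\frac12\int_0^T|h|_0^2\,ds:\ u\text{ solves \eqref{inv} with control }h\Big\}.
\end{equation}

To account for blow-up we add one point to $\XX_V$. Let $\widehat\XX=\XX_V\cup\{\infty\}$, and for $u,v\in\XX_V$ set
\[
d(u,\infty)=\frac1{1+\|u\|_{\XX_V}},\qquad
d(u,v)=\|u-v\|_{\XX_V}\wedge\big(d(u,\infty)+d(v,\infty)\big).
\]
The function $d(\cdot,\infty)$ is $1$-Lipschitz for the norm, so $d$ is a metric. A $d$-Cauchy sequence either tends to $\infty$ or is eventually a Cauchy sequence for the norm, so $\widehat\XX$ is Polish. The set $\XX_V$ is open in $\widehat\XX$, and $d$ induces the norm topology on it.

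\begin{defn}
The family $(u^\e)$ satisfies the LDP in a metric space with the good rate function $\mathcal I$ if the sets $\{\mathcal I\leq M\}$ are compact and, for all closed $F$ and open $G$,
\[
\limsup_{\e\to0}\e\log\PP(u^\e\in F)\leq-\inf_F\mathcal I,\qquad
\liminf_{\e\to0}\e\log\PP(u^\e\in G)\geq-\inf_G\mathcal I .
\]
\end{defn}

We can now state our main result.

\begin{theorem}\label{main}
Let $a,b\in\RR$ and $\mu>1$, and assume {\rm(C1)}.
\begin{itemize}
\item[(i)] Under {\rm(C2)$_V$}, $(u^\e)$ satisfies the LDP in $\widehat\XX$. Its good rate function equals $I$ on $\XX_V$ and $\kappa$ at the point $\infty$.
\item[(ii)] Assume {\rm(C2)$_V$} and $\kappa=+\infty$; the latter holds under \eqref{E} and under {\rm(C3)}. Then $(u^\e)$ satisfies the LDP in $\CC([0,T],V)$ for the norm $\sup_t\|u(t)\|$, with the good rate function $I$.
\item[(iii)] Assume {\rm(C2)$_V$} and $\kappa<+\infty$, and let $\alpha\in[0,\frac12]$. Then $(u^\e)$ satisfies no LDP with a good rate function in $\CC([0,T],V)$ for the norm $\sup_t\|u(t)\|_\alpha$.
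\item[(iv)] Assume {\rm(C2)$_Y$} and \eqref{E}. Then $(u^\e)$ satisfies the LDP in $\CC([0,T],Y)$ for the norm $\sup_t\|u(t)\|_Y$, with the good rate function $I$.
\end{itemize}
\end{theorem}

By Remark~\ref{examples} and the contraction principle, part (ii) with $\nu_\e=\e$ contains \cite[Theorem 4.2]{BM}. The next corollary shows that, for the full class of noises considered there, the algebraic condition cannot be weakened at all.

\begin{cor}\label{iff}
For given $a,b,\mu$ the following are equivalent.
\begin{itemize}
\item[(a)] $a(1+\mu^2)+b\mu^2=0$.
\item[(b)] The LDP with good rate function $I$ holds in $\XX_V$ for all data satisfying {\rm(C1)} and {\rm(C2)$_V$}.
\item[(c)] For all data satisfying {\rm(C1)} and {\rm(C2)$_V$} with $\s$ independent of time and $\bar\s_\nu=0$, a LDP with some good rate function holds in $\CC([0,T],V)$ for the norm $\sup_t|u(t)|$.
\item[(d)] The LDP with good rate function $I$ holds in $\XX_Y$ for all data satisfying {\rm(C1)} and {\rm(C2)$_Y$}.
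\end{itemize}
\end{cor}

\begin{remark}
Applied to the balls around $\infty$, part (i) shows that for all $a,b$,
\[
\lim_{K\to\infty}\limsup_{\e\to0}\e\log\PP\Big(\sup_{t\leq T}\|u^\e(t)\|>K\Big)=-\kappa,
\]
and likewise with $\liminf$. For $k_n=2^n$, $(a,b)=(1,-\frac12)$ and $T\geq1$, \cite[Theorem 1.1]{Kim} gives a finitely supported $\xi$ for which $h=0$ is explosive. Part (iii) then applies to every admissible noise, including additive ones. That result is not used in our proofs.

Two questions remain open. We do not determine $\kappa$ for additive noise and general coefficients outside \eqref{E} and \eqref{Eplus}. When $\kappa<\infty$, we do not know whether a LDP holds in a space of weak solutions continued past the blow-up time.
\end{remark}

We use the criterion of \cite[Theorem 4.4]{BD}, in the form given by A.~Matoussi, W.~Sabbagh and T.~Zhang \cite[Theorem 3.2]{MSZ}. In view of Proposition~\ref{wp}, it reads as follows. Let $u^\e$ take its values in a Polish space $(\mathcal E,d_{\mathcal E})$, and let $\Gamma:L^2(0,T;H_0)\to\mathcal E$. Suppose that for every $M>0$:
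\begin{itemize}
\item[(A)] $\Gamma$ is continuous on $S_M$ for the weak topology;
\item[(B)] for every family $(h_\e)$ in $\mathcal A_M$, $d_{\mathcal E}(u_{h_\e}^\e,\Gamma(h_\e))\to0$ in probability.
\end{itemize}
Then $(u^\e)$ satisfies the LDP in $\mathcal E$ with the good rate function $u\mapsto\inf\{\frac12\int_0^T|h|_0^2\,ds:\Gamma(h)=u\}$.

We first check these properties in $V$ for the truncated equations. Let $X=V$ and $K>\|\xi\|$. Denote by $u_h^{\e,K}$ and $u_h^{0,K}$ the solutions of \eqref{visc} and \eqref{inv} with $B_K$ in place of $B$. By \eqref{BV}, $B_K$ is globally Lipschitz on $V$, so $u_h^{0,K}$ is defined on $[0,T]$.

\begin{prop}\label{convV}
Assume {\rm(C1)} and {\rm(C2)$_V$}. The map $h\mapsto u_h^{0,K}$ is continuous from $S_M$ to $\XX_V$. Moreover, for every $\delta>0$,
\[
\lim_{\e\to0}\sup_{h\in\mathcal A_M}\PP\big(\|u_h^{\e,K}-u_h^{0,K}\|_{\XX_V}>\delta\big)=0 .
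\]
\end{prop}

\begin{proof}
In this proof constants may also depend on $K$, $M$ and $\xi$.

\textbf{Step 1.} Let $h_j\to h$ weakly in $S_M$, and set
\[
r_j(t)=\int_0^t\s(s,u_h^{0,K}(s))(h_j(s)-h(s))\,ds .
\]
For fixed $t$, this is the image of $h_j-h$ under a Hilbert--Schmidt operator from $L^2(0,T;H_0)$ to $V$. Hence $\|r_j(t)\|\to0$. Since $\|r_j(t)-r_j(s)\|\leq C|t-s|^{\frac12}$, the convergence is uniform in $t$. Gronwall's lemma gives
\[
\|u_{h_j}^{0,K}-u_h^{0,K}\|_{\XX_V}\leq C\sup_t\|r_j(t)\|\longrightarrow0 .
\]

\textbf{Step 2.} By Step~1, the set $\mathcal K=\{u_h^{0,K}(t):h\in S_M,\ t\leq T\}$ is compact in $V$. Hence the deterministic functions
\[
\rho_m(t)=\sup_{z\in\mathcal K}\big(\|P_m^\perp z\|+\|P_m^\perp B_K(z)\|+\|P_m^\perp\s(t,z)\|\big)
\]
are uniformly bounded and tend to $0$ for every $t$ as $m\to\infty$.

Let $h\in\mathcal A_M$, $u=u_h^{\e,K}$, $v=u_h^{0,K}$ and $U=u-P_mv$. Then $U(0)=P_m^\perp\xi$ and
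\begin{multline*}
dU+\nu AU\,dt=\big[-\nu AP_mv+P_mB_K(v)-B_K(u)\big]dt\\
+\big[\s_\nu(t,u)-P_m\s(t,v)\big]h\,dt+\sqrt\e\,\s_\nu(t,u)\,dW .
\end{multline*}
We have $|AP_mv|\leq Ck_m$ and $\|u-v\|\leq\|U\|+\rho_m$. Therefore
\begin{align*}
2\nu|(AP_mv,AU)|&\leq\tfrac\nu2|AU|^2+C\nu k_m^2,\\
\|P_mB_K(v)-B_K(u)\|&\leq C(\|U\|+\rho_m),\\
\|\s_\nu(t,u)-P_m\s(t,v)\|&\leq C\big(\|U\|+\rho_m+\sqrt\nu\,k_m+\sqrt\nu\,|AU|\big),\\
\|\s_\nu(t,u)\|^2&\leq C\big(1+\|U\|^2+\nu k_m^2+\nu|AU|^2\big).
\end{align*}
Apply It\^o's formula to $\|U\|^2$, and use
\[
C\sqrt\nu\,|AU|\,|h|_0\|U\|\leq\tfrac\nu2|AU|^2+C|h|_0^2\|U\|^2 .
\]
For $\e$ small, independently of $m$, all the terms containing $|AU|^2$ are absorbed by the dissipation $2\nu|AU|^2$. We obtain
\[
\|U(t)\|^2\leq\eta+C\int_0^t(1+|h|_0^2)\|U\|^2\,ds+\MM(t),
\]
where $\eta=\|P_m^\perp\xi\|^2+C\big(\int_0^T\rho_m^2\,ds+\nu k_m^2+\e\big)$. By Lemma~\ref{gronwall},
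\[
\PP\Big(\sup_t\|U(t)\|\geq\delta/2\Big)\leq C\eta\,\delta^{-2}.
\]
For $m$ large, $\sup_t\|P_m^\perp v(t)\|\leq\delta/2$ for every $h$. We conclude by letting $\e\to0$ and then $m\to\infty$.
\end{proof}

In $Y$ a truncation no longer makes $B$ Lipschitz. We control the high shells by the almost conserved norms, and the low shells by Lemma~\ref{loglip}.

\begin{prop}\label{convY}
Assume {\rm(C1)}, {\rm(C2)$_Y$} and \eqref{E}. Then for every $\delta\in(0,\delta_0]$,
\[
\lim_{\e\to0}\sup_{h\in\mathcal A_M}\PP\big(\|u_h^\e-u_h^0\|_{\XX_Y}>5\delta\big)=0 .
\]
\end{prop}

\begin{proof}
Let $h\in\mathcal A_M$, $u=u_h^\e$ and $v=u_h^0$. The process $v$ is adapted, by the uniqueness and continuity proved in Theorem~\ref{globalY}. By \eqref{boundY}, we have $\sup_t\|v(t)\|_{Y,R}<\delta$ for all large $R$, uniformly in $h$. Fix such an $R$. No constant $C$ below depends on $R$ or $N$.

\textbf{Step 1: High shells.} Set
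\[
Z(t)=\|u(t)\|_{Y,R}^2+\nu\int_0^t\|A^{\frac12}u\|_{Y,R}^2\,ds,\qquad
\tau=\inf\{t:Z(t)\geq\delta^2\}\wedge T .
\]
By Lemma~\ref{interp},
\[
\|\s_\nu(t,u)\|_{Y,R}\leq\|\s(t,0)\|_{Y,R}+C\big(\sqrt\nu+\|u\|_{Y,R}+\sqrt\nu\,\|A^{\frac12}u\|_{Y,R}\big).
\]
For a.e.\ $t\leq\tau$ we have $u(t)\in V$, and Lemma~\ref{cubic} gives $|(B(u),u)_{Y,R}|\leq CZ$. Apply It\^o's formula to $\|u\|_{Y,R}^2$, and use Young's inequality as in the previous proof. For $\e$ small, half of the dissipation absorbs all the terms containing $A^{\frac12}u$. Thus, for $t\leq\tau$,
\[
Z(t)\leq C(\eta_R^Y+\nu)+C\int_0^t(1+|h|_0^2)Z\,ds+\MM(t).
\]
Lemma~\ref{gronwall} yields
\begin{equation}\label{high}
\PP\big(Z(\tau)\geq\delta^2\big)\leq C(M)\,\delta^{-2}(\eta_R^Y+\nu).
\end{equation}

\textbf{Step 2: Low shells.} Let $N\geq R$ and $z=P_N(u-v)$. On $[0,\tau]$ we have $\|P_Nu\|\vee\|P_Nv\|\leq2N$ and $|u|\leq CN$. Moreover $\|P_N^\perp u\|\leq CN\mu^{-N}\|A^{\frac12}u\|_{Y,R}$. Since $Z(\tau)\leq1$, it follows that
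\begin{equation}\label{diss}
\nu\int_0^\tau\|u\|^2\,ds\leq CN^2(\nu+\mu^{-2N}).
\end{equation}
Apply It\^o's formula to $|z|^2$. The drift contains the two terms estimated in Lemma~\ref{loglip}, and the following ones, which we bound on $[0,\tau]$:
\begin{multline*}
-2\nu(AP_Nu,z)+2\sqrt\nu\,(\bar\s_\nu(t,u)h,z)+\e|P_N\s_\nu(t,u)|^2\\
\leq C(\nu+\e)N^2+C\nu\|u\|^2+|h|_0^2|z|^2 .
\end{multline*}
Using $z(0)=0$ and \eqref{diss}, we get for $t\leq\tau$
\begin{multline*}
|z(t)|^2\leq C\big(N^4\mu^{-2N}+(\nu+\e)N^2\big)\\
+\int_0^t\Big(\frac{N\log\mu}T+C(1+|h|_0^2)\Big)|z|^2\,ds+\MM(t).
\end{multline*}
Hence, by Lemma~\ref{gronwall},
\begin{equation}\label{low}
\PP\Big(\sup_{t\leq\tau}k_R|z(t)|\geq\delta\Big)\leq C(M)\,k_R^2\delta^{-2}\big(N^4\mu^{-N}+(\nu+\e)N^2\mu^N\big).
\end{equation}

\textbf{Step 3: Conclusion.} Outside the events in \eqref{high} and \eqref{low} we have $\tau=T$, and \eqref{tail} gives
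\[
\|u-v\|_Y\leq k_R|z|+2\|u\|_{Y,R}+2\|v\|_{Y,R}\leq5\delta\qquad\text{on }[0,T].
\]
So the upper limit of the probability in the statement is at most $C(M)\delta^{-2}(\eta_R^Y+k_R^2N^4\mu^{-N})$. Let $N\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Set $\Gamma(h)=\infty$ if $h$ is explosive, and $\Gamma(h)=u_h^0$ otherwise. A solution and its truncated version either coincide on $[0,T]$ or both reach the norm $K$. Therefore
\[
d(\Gamma(h),u_h^{0,K})\leq\frac2{1+K},\qquad d(u_h^\e,u_h^{\e,K})\leq\frac2{1+K}\quad\text{a.s.}
\]
By Proposition~\ref{convV}, $\Gamma$ is a uniform limit of continuous maps on $S_M$, which proves (A). Moreover,
\[
d(u_{h_\e}^\e,\Gamma(h_\e))\leq\frac4{1+K}+\|u_{h_\e}^{\e,K}-u_{h_\e}^{0,K}\|_{\XX_V}.
\]
Since $K$ is arbitrary, the same proposition proves (B). The resulting rate function is given by \eqref{rate} and \eqref{kappa}.

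(ii) If $\kappa=+\infty$, then $\XX_V$ carries the law of every $u^\e$ and contains every point of finite rate. So the LDP in (i) restricts to $\XX_V$; see \cite[Lemma 4.1.5]{DZ}. The two sufficient conditions are those of Theorem~\ref{globalV}.

(iii) Let $h$ be explosive, with cost $\lambda$. Let $t_m<\tau_h$ increase to $\tau_h$, and set
\[
F_m=\Big\{u\in\CC([0,T],V):\ \sup_{t\leq t_m}|u(t)-u_h^0(t)|\leq\frac1m\Big\}.
\]
These sets decrease, and they are closed for the norm $\sup_t\|\cdot\|_\alpha$. The lower bound in (i), applied on the time interval $[0,t_m]$, gives
\[
\liminf_{\e\to0}\e\log\PP(u^\e\in F_m)\geq-\lambda .
\]
Suppose that a LDP held with a good rate function $\mathcal I$. Its upper bound would give $\inf_{F_m}\mathcal I\leq\lambda$. The sets $F_m\cap\{\mathcal I\leq\lambda+1\}$ would then be compact, non-empty and decreasing, so they would have a common element. This element of $\CC([0,T],V)$ would agree with $u_h^0$ on $[0,\tau_h)$, where $u_h^0$ is unbounded in $V$. This is impossible.

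(iv) Take $\Gamma(h)=u_h^0$. Property (A) is contained in Theorem~\ref{globalY}, and (B) follows from Proposition~\ref{convY}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
By Theorem~\ref{main}, (a) implies (b) and (d). By the contraction principle, (b) implies (c). Suppose that (a) fails. Then (c) fails, by Theorem~\ref{blowup}(i) and Theorem~\ref{main}(iii). For the initial condition of Theorem~\ref{blowup}(ii) and $\s=\bar\s_\nu=0$, we have $I\equiv+\infty$ on $\XX_Y$. This contradicts the upper bound for $F=\XX_Y$, so (d) fails as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} R.~Azencott, \emph{Grandes d\'eviations et applications}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour VIII, Lecture Notes in Math. 774, Springer, 1980.

\bibitem{BBBF} D.~Barbato, M.~Barsanti, H.~Bessaih, F.~Flandoli, Some rigorous results on a stochastic GOY model, \emph{J. Stat. Phys.} 125 (2006), 677--716.

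\bibitem{BF} H.~Bessaih, B.~Ferrario, Invariant measures of Gaussian type for 2D turbulence, \emph{J. Stat. Phys.} 149 (2012), 259--283.

\bibitem{BM} H.~Bessaih, A.~Millet, Large deviation principle and inviscid shell models, \emph{Electron. J. Probab.} 14 (2009), 2551--2579; arXiv:0905.1854.

\bibitem{BM2} H.~Bessaih, A.~Millet, Large deviations and the zero viscosity limit for 2D stochastic Navier--Stokes equations with free boundary, \emph{SIAM J. Math. Anal.} 44 (2012), 1861--1893.

\bibitem{Bi} L.~Biferale, Shell models of energy cascade in turbulence, \emph{Annu. Rev. Fluid Mech.} 35 (2003), 441--468.

\bibitem{BD} A.~Budhiraja, P.~Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, \emph{Probab. Math. Statist.} 20 (2000), 39--61.

\bibitem{BL} F.~Butori, E.~Luongo, Large deviations principle for the inviscid limit of fluid dynamic systems in 2D bounded domains, arXiv:2305.11148.

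\bibitem{CM} I.~Chueshov, A.~Millet, Stochastic 2D hydrodynamical type systems: well posedness and large deviations, \emph{Appl. Math. Optim.} 61 (2010), 379--420.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation, \emph{Math. Res. Lett.} 9 (2002), 659--682.

\bibitem{CLT06} P.~Constantin, B.~Levant, E.~S.~Titi, Analytic study of shell models of turbulence, \emph{Physica D} 219 (2006), 120--141.

\bibitem{CLT07} P.~Constantin, B.~Levant, E.~S.~Titi, Regularity of inviscid shell models of turbulence, \emph{Phys. Rev. E} 75 (2007), 016304.

\bibitem{DZ} A.~Dembo, O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DSS} B.~Dodson, A.~Soffer, T.~Spencer, The nonlinear Schr\"odinger equation on $\mathbb Z$ and $\mathbb R$ with bounded initial data: examples and conjectures, \emph{J. Stat. Phys.} 180 (2020), 910--934.

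\bibitem{GS} A.~Ganguly, P.~Sundar, A class of stochastic partial differential equations with jumps in fluid dynamics: large and moderate deviation asymptotics, arXiv:2610.05837.

\bibitem{Kim} T.~Kim, Finite-time blowup in the inviscid GOY and Sabra models, arXiv:2611.32870.

\bibitem{LLL} O.~E.~Lanford, J.~L.~Lebowitz, E.~H.~Lieb, Time evolution of infinite anharmonic systems, \emph{J. Stat. Phys.} 16 (1977), 453--461.

\bibitem{MSS} U.~Manna, S.~S.~Sritharan, P.~Sundar, Large deviations for the stochastic shell model of turbulence, \emph{NoDEA} 16 (2009), 493--521.

\bibitem{Mas} N.~Masmoudi, Remarks about the inviscid limit of the Navier--Stokes system, \emph{Comm. Math. Phys.} 270 (2007), 777--788.

\bibitem{MSZ} A.~Matoussi, W.~Sabbagh, T.~Zhang, Large deviation principles of obstacle problems for quasilinear stochastic PDEs, \emph{Appl. Math. Optim.} 83 (2021), 849--879.

\bibitem{PR} C.~Pr\'ev\^ot, M.~R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, 2007.

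\bibitem{RSZ} M.~R\"ockner, B.~Schmuland, X.~Zhang, Yamada--Watanabe theorem for stochastic evolution equations in infinite dimensions, \emph{Condens. Matter Phys.} 11 (2008), 247--259.

\bibitem{Sch} M.~Scheutzow, A stochastic Gronwall lemma, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 16 (2013), 1350019.

\bibitem{Ta} L.~Tartar, Interpolation non lin\'eaire et r\'egularit\'e, \emph{J. Funct. Anal.} 9 (1972), 469--489.

\bibitem{TV} E.~Theewis, M.~Veraar, Large deviations for stochastic evolution equations in the critical variational setting, arXiv:2402.16622.

\bibitem{Yu} V.~I.~Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.

\end{thebibliography}

\end{document}
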